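# Pattern removal and pattern avoidance in Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbe, Hancock, Hladký and Sharifzadeh conjectured that a Latin square with few copies of a pattern $A$ is close to a Latin square with none. We disprove this with $A=(1\,2\,4\,3)$, for all large orders. We then prove a removal lemma that does hold: such a Latin square is always close to one that avoids a larger pattern, which depends on $A$ alone. This identifies the limits of pattern-avoiding Latin squares. Last, we show that the natural analogue of the Stanley–Wilf conjecture fails for Latin squares. A pattern with $k$ rows is avoided by at most $n^{(1-1/k+o(1))n^2}$ Latin squares of order $n$, and the term $1/k$ is optimal up to a constant factor.

## 1 Introduction

This paper describes what it means for a large Latin square to avoid, or almost avoid, a fixed pattern. The rows, columns and symbols of our Latin squares are ordered. A pattern prescribes the relative order of the entries of a submatrix.

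Garbe, Hancock, Hladký and Sharifzadeh [9] built a limit theory of Latin squares on pattern densities, with limit objects called Latinons. A removal lemma is what connects such a theory to exact avoidance, and they proposed the following one. Here $t(A,L)$ is the density of $A$ in $L$, and for Latin squares of order $n$ we write
$$\operatorname{dist}(L,\tilde L):=n^{-3}\sum_{x,y}|L(x,y)-\tilde L(x,y)|.$$

**Conjecture 1.1** ([9, Conjecture 12.1]). *For each pattern $A$ and each $\varepsilon>0$ there is $\delta>0$ such that every Latin square $L$ with $t(A,L)<\delta$ is at distance less than $\varepsilon$ from an $A$-avoiding Latin square of the same order.*

They also asked about the structure of pattern-avoiding Latinons. We settle both problems and treat the corresponding enumeration problem.

- **(R1)** Conjecture 1.1 is false. The obstruction is present at every large order.
- **(R2)** It becomes true if the new square need only avoid a larger pattern $B$. The pattern $B$ does not depend on $\varepsilon$.
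- **(R3)** The limits of pattern-avoiding Latin squares are exactly the pattern-avoiding Latinons. Their values are measures with boundedly many support points.
- **(R4)** Forbidding a pattern lowers the count $n^{(1+o(1))n^2}$ of Latin squares to at most $n^{(1-c)n^2}$. In general it does not lower it to $C^{n^2}$.

### 1.1 Work on related discrete structures

The analogue of Conjecture 1.1 for permutations is true. It was proved by Klimošová and Král' [11], and with polynomial bounds by Fox and Wei [7]. Garbe, Hladký, Kun and Pekárková [10] derived it from their theorem that the fibres of a pattern-avoiding permuton have boundedly many atoms. Alon, Ben-Eliezer and Fischer [1] proved a removal lemma for ordered matrices over a fixed alphabet. In our setting the repaired matrix must again be Latin. This requirement is the source of the counterexample and the main difficulty in (R2).

Marcus and Tardos [14] proved the Stanley–Wilf conjecture: at most $C^n$ permutations of $[n]$ avoid a given pattern. Applied row by row, this shows that at most $C^{n^2}$ Latin squares avoid a given one-row pattern. Earnest and Gutekunst [6] classified the Latin squares whose rows avoid a permutation of length three, and they proposed the study of two-dimensional patterns. We know of no earlier general enumeration bounds for these.

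### 1.2 Organisation of the paper

Section 2 fixes notation and recalls standard tools. Section 3 states the results, and Section 4 gives the counterexample. Section 5 contains two lemmas on patterns, which we use in Section 6 to prove the removal lemma. Sections 7 and 8 deal with Latinons and with enumeration. Section 9 lists open questions.

## 2 Basic definitions and notation

### 2.1 Patterns

A $k\times\ell$ *pattern* is a matrix in which each of $1,\dots,k\ell$ appears once. A $k\times\ell$ *grid* is a set of cells $\{x_1<\dots<x_k\}\times\{y_1<\dots<y_\ell\}$. It is a *copy* of the pattern $A$ in a real matrix $M$ if
$$A_{ij}<A_{i'j'}\ \Longrightarrow\ M(x_i,y_j)<M(x_{i'},y_{j'}).$$
The *density* $t(A,M)$ is the proportion of $k\times\ell$ grids that are copies of $A$. The matrix $M$ *contains* $A$ if there is a copy, and *avoids* $A$ otherwise. A *line* is a row or a column. We identify sets of cells with subgraphs of $K_{n,n}$.

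Suppose that $\varphi$ is nondecreasing. Then every copy of $A$ in $\varphi\circ M$ is a copy in $M$. Conversely, a copy in $M$ on which $\varphi\circ M$ is injective is a copy in $\varphi\circ M$.

### 2.2 Latinons

Let $\Omega$ be a separable atomless probability space. A *Latinon* is a pair $(W,f)$ in which $f:\Omega\to[0,1]$ is measure preserving and $W$ is a measurable map from $\Omega^2$ to the probability measures on $[0,1]$. We require that $\int W(x,y)\,dy$ is Lebesgue measure for almost every $x$, and likewise with $x$ and $y$ exchanged.

To define $t(A,(W,f))$, sample $x_1,\dots,x_k$ and $y_1,\dots,y_\ell$ from $\Omega$ and sort each list by $f$. Then draw independent entries from the measures $W(x_i,y_j)$. The density is the probability of obtaining a copy of $A$. Convergence means convergence of all pattern densities. Every Latinon is a limit of Latin squares of growing orders [9, Theorem 3.14 and Lemma 11.1].

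### 2.3 Regularity

We use the following standard facts about $\zeta$-regular pairs; see [12].

**Lemma 2.1** (Regularity lemma). *For all $q\in\mathbb N$ and $\zeta>0$ there is $\kappa>0$ such that the following holds for large $N$. Let some cells of an $N\times N$ array be coloured with $q$ colours. Then the rows and the columns can be partitioned into parts of size at least $\kappa N$ so that all but $\zeta N^2$ cells lie in blocks where every colour is $\zeta$-regular.*

**Lemma 2.2** (Counting lemma). *Let $\zeta$ be small in terms of $k,\ell$ and $d>0$. Let $X_1,\dots,X_k$ be sets of rows and $Y_1,\dots,Y_\ell$ sets of columns, not necessarily distinct. Suppose that colour $c_{ij}$ is $\zeta$-regular with density at least $d$ on $X_i\times Y_j$, for all $i,j$. Then for at least a $d^{k\ell}/2$ proportion of the choices $x_i\in X_i$, $y_j\in Y_j$, each cell $(x_i,y_j)$ has colour $c_{ij}$.*

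Restricting a $\zeta$-regular pair to subsets of proportion at least $a>\zeta$ gives a $(2\zeta/a)$-regular pair, and changes the density by at most $\zeta$.

### 2.4 Bipartite graphs

By König's theorem, a regular bipartite graph decomposes into perfect matchings. By the Egorychev–Falikman theorem, a $j$-regular spanning subgraph of $K_{n,n}$ has at least $(j/e)^n$ perfect matchings. See [15] for both. By the Kővári–Sós–Turán theorem [13], a set of cells with no $k\times\ell$ grid has size $O_{k,\ell}(n^{2-1/k})$.

**Lemma 2.3.** *Let $R$ contain each edge of $K_{n,n}$ independently with probability $\pi\ge n^{-9/10}$. With probability $1-n^{-\omega(1)}$ the following holds. For every integer-valued function $f$ on the vertices with $\pi n/24\le f\le\pi n/12$ and with equal sums on the two sides, some subgraph of $R$ has degrees $f$.*

*Proof.* By the max-flow min-cut theorem, it suffices that
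$$e_R(X,Y)\ge f(X)-f(\overline Y)=f(Y)-f(\overline X)$$
for all sets $X$ of rows and $Y$ of columns. By symmetry assume $a:=|X|\le|Y|$. We may also assume $f(X)>f(\overline Y)$. Then $|\overline Y|<2a$, and so $|Y|>n/3$.

For each $a\ge1$ there are at most $(n+1)^{3a}$ pairs satisfying these size conditions. By the Chernoff bound, each has $e_R(X,Y)\ge\pi na/6$ except with probability $\exp(-\pi na/24)$. Since $f(X)\le \pi na/12$, a union bound finishes the proof. ∎

## 3 Statements of the main results

Our first theorem refutes Conjecture 1.1.

**Theorem 3.1** (Failure of exact removal). *Let $A=(1\,2\,4\,3)$. There is $c>0$ such that for every large $n$ some Latin square $L_n$ of order $n$ satisfies $t(A,L_n)=O(1/n)$, while $\operatorname{dist}(L_n,\tilde L)\ge c$ for every $A$-avoiding Latin square $\tilde L$ of order $n$.*

The conjecture can be repaired, for all patterns, by changing only the pattern in its conclusion.

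**Theorem 3.2** (Removal lemma for Latin squares). *For every pattern $A$ there is a pattern $B$ with the following property. For each $\varepsilon>0$ there is $\delta>0$ such that every Latin square $L$ with $t(A,L)<\delta$ is at distance less than $\varepsilon$ from a $B$-avoiding Latin square of the same order.*

Because $B$ is independent of $\varepsilon$, we can pass to the limit.

**Theorem 3.3** (Pattern-avoiding Latinons). *The following are equivalent for a Latinon $(W,f)$.*

*(a) Some pattern has density zero in $(W,f)$.*

*(b) $(W,f)$ is a limit of Latin squares of growing orders that all avoid one fixed pattern.*

*If a $k\times\ell$ pattern has density zero, then $W(x,y)$ is supported on at most $k\ell-1$ points for almost every $(x,y)$.*

Finally, let $N_n(A)$ be the number of $A$-avoiding Latin squares of order $n$.

**Theorem 3.4** (Enumeration).

*(i) If $A$ has $k$ rows, then $N_n(A)\le n^{(1-1/k+o(1))n^2}$.*

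*(ii) For every odd $k\ge3$ there is a pattern $A$ with $k$ rows such that $N_n(A)\ge n^{(1-8/(k+9)-o(1))n^2}$ along an infinite sequence of orders $n$.*

In particular, some pattern with three rows is avoided by $n^{(1/3-o(1))n^2}$ Latin squares for infinitely many $n$.

## 4 Proof of the failure of exact removal

Draw each row as a path in the plane of columns and symbols. In our example two thirds of the paths rise and one third fall, so a falling path crosses $4/3$ rising paths per step on average. Avoiding $(1\,2\,4\,3)$ forces both kinds of paths to be almost straight. But a straight falling path can cross only one straight rising path per step.

### 4.1 The construction

In this section rows, columns and symbols are numbered from $0$. Write $n=3m+r$ with $m$ odd and $0\le r\le5$. Put $e_0=e_1=1$ and $e_2=-1$. For $0\le a,b<m$ and $i,j\in\{0,1,2\}$ define
$$L^0(3a+i,3b+j):=3\big((a+e_ib)\bmod m\big)+\big((i+j)\bmod3\big).$$
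This is a Latin square of order $3m$.

For $0\le h<r$, let $T_h$ consist of the cells $(3a+i,3b+i)$ with $b\equiv e_i(a+h)\pmod m$. Since $m$ is odd, these sets are disjoint transversals. We prolong $L^0$ along them in the usual way. For $(x,y)\in T_h$, copy its symbol to $(x,3m+h)$ and to $(3m+h,y)$, and then replace it by $3m+h$. Fill the $r\times r$ corner with a Latin square on the new symbols.

Call the resulting Latin square $L_n$. Its new and altered cells are *exceptional*, and there are $O(n)$ of them.

Four non-exceptional entries of a row with distinct values of $b$ are ordered as a cyclic shift of $1234$ or of $4321$. The pattern $1243$ is neither. Hence $t(A,L_n)=O(1/n)$.

Call a row $x=3a+i<3m$ *rising* if $i\in\{0,1\}$ and *falling* if $i=2$. On non-exceptional cells,
$$L_n(x,y)=O(1)+\begin{cases}x+y&\text{if $x$ is rising and }x+y\le0.9n,\\ x-y&\text{if $x$ is falling and }y\le x,\\ n+x-y&\text{if $x$ is falling and }y>x.\end{cases}\tag{1}$$

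### 4.2 The lower bound on the distance

Let $\gamma>0$ be a small absolute constant and let $n$ be large in terms of $\gamma$. The implicit constants below do not depend on $\gamma$. Suppose for a contradiction that $\tilde L$ avoids $A$ and $\operatorname{dist}(L_n,\tilde L)\le\gamma^3$.

A cell is *accurate* if it is non-exceptional and the two squares differ there by at most $\gamma n$. A row is *good* if at most $\gamma n$ of its cells are inaccurate. There are at most $\gamma^2n^2+O(n)$ inaccurate cells, so all but $2\gamma n$ rows are good.

Let $y_0:=\lceil n/10\rceil$, let $N$ be the power of two in $(n/20,n/10]$, and put $J:=\{y_0,\dots,y_0+N\}$. Let $P$ be the set of good rising rows in $[0.1n,0.5n]$. Let $F$ be the set of good falling rows in $[0.6n,0.7n]$. Then $|F|\ge n/40$.

**Claim 4.1.** *Along the accurate cells with column in $J$, the entries of $\tilde L$ increase in each row of $P$ and decrease in each row of $F$.*

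*Proof.* For $x\in P$, take accurate cells of row $x$ within $\gamma n$ of columns $0.02n$ and $0.05n$. By (1), their entries increase and are smaller than all accurate entries in $J$. A decreasing pair in $J$ would complete a copy of $A$.

For $x\in F$, take accurate cells within $\gamma n$ of columns $0.75n$ and $0.8n$. Their entries decrease and are larger than all accurate entries in $J$. An increasing pair in $J$ would complete a copy of $A$. ∎

For $x\in P\cup F$ and $y\in J$, let $h_x(y)$ be the entry of $\tilde L$ in the last accurate cell $(x,y')$ with $y'\in J$ and $y'\le y$. If there is none, use the first accurate cell in $J$. Set $s_x:=1$ for $x\in P$ and $s_x:=-1$ for $x\in F$. Then $s_xh_x$ is nondecreasing, and
$$h_x(y)=x+s_xy+O(\gamma n).\tag{2}$$

Let $J':=J\setminus\{y_0+N\}$. For $y\in J'$ define the *defect*
$$d_x(y):=|h_x(y+1)-h_x(y)-s_x|+\mathbf 1[(x,y)\text{ or }(x,y+1)\text{ is inaccurate}],$$
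and write $d_x(I):=\sum_{y\in I}d_x(y)$. The $N$ increments of $s_xh_x$ are nonnegative integers with sum $N+O(\gamma n)$. An increment can vanish only next to an inaccurate cell. Therefore
$$d_x(J')=O(\gamma n).\tag{3}$$

Call $(x,x')\in P\times F$ a *crossing* if $h_x<h_{x'}$ at $y_0$ and $h_x>h_{x'}$ at $y_0+N$. By (2), for each $x'\in F$ this holds for all good rising rows $x$ in $[x'-2y_0-2N,\ x'-2y_0]$, except those within $O(\gamma n)$ of its ends. So the number of crossings is at least
$$\big(\tfrac43N-O(\gamma n)\big)|F|.\tag{4}$$

Each crossing has a *location* $y\in J'$ with $h_x(y)\le h_{x'}(y)$ and $h_x(y+1)>h_{x'}(y+1)$. Call the crossing *clean* if $d_x(y)=d_{x'}(y)=0$. In that case $\tilde L(x',y)-\tilde L(x,y)$ is positive and becomes negative when decreased by $2$, so it equals $1$. Thus $x'$ and $y$ determine $x$, and there are at most $N|F|$ clean crossings.

**Claim 4.2.** *Only $O(\gamma n^2)$ crossings are not clean.*

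*Proof.* We use a dyadic stopping argument. Consider the intervals obtained from $J'$ by repeated halving. Such an interval $I$ is *heavy* for $x$ if $d_x(I)\ge|I|/2$. By (3), $J'$ is heavy for no row.

Take a crossing that is not clean, with location $y$. Then $\{y\}$ is heavy for one of its two rows. Let $I\ni y$ be the largest dyadic interval that is heavy for one of them. Call that row $u$ and the other row $v$. Then $I$ is a maximal heavy interval for $u$, and its parent $I^+$ is heavy for neither row.

We bound the number of possible $v$ for given $u$ and $I$. Over the steps in $I^+$, each of $h_u$ and $h_v$ changes by at most $3|I|$. They cross there, so $|h_u-h_v|\le6|I|$ on $I^+$. Row $v$ has at least $|I|$ accurate cells in $I^+$. It therefore contains at least $|I|$ of the column–symbol pairs
$$\{(y',z):y'\in I^+,\ |z-h_u(y')|\le6|I|\}.$$
There are at most $26|I|^2$ such pairs, and each occurs in at most one row. Hence there are at most $26|I|$ choices of $v$.

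The maximal heavy intervals for $u$ are disjoint and have total length at most $2d_u(J')$. So at most $52\sum_ud_u(J')=O(\gamma n^2)$ crossings are not clean. ∎

Comparing with (4) gives $N|F|/3=O(\gamma n^2)$. This is false for small $\gamma$, and Theorem 3.1 follows. ∎

## 5 Two lemmas on patterns

The first lemma is a density statement in the spirit of the Erdős–Rado canonical Ramsey theorem. It lets us verify avoidance for a matrix assembled from boundedly many simpler pieces.

**Lemma 5.1.** *For every pattern $A$ and $r\in\mathbb N$ there is a pattern $\operatorname{Ram}(A,r)$ with the following property. Let $B'$ arise from $\operatorname{Ram}(A,r)$ by permuting rows and columns. Let $S$ contain at least a $1/r$ proportion of its cells, and let $\varphi$ be nondecreasing. Then $S$ contains a copy of $A$ in $B'$ on which $\varphi\circ B'$ is injective or constant.*

*Proof.* Let $A$ be $k\times\ell$. Put $K:=k\ell$, $h:=K(K+1)$ and $q:=8rh$. Take $\zeta$ sufficiently small, $\kappa$ from Lemma 2.1, and $N$ large.

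Assign the cells of an $N\times N$ array independently and uniformly to $q$ *bands*. By the Chernoff bound and a union bound, we can fix an outcome in which every band has density at most $2/q$ in every block with both sides at least $\kappa N$. Number the cells band by band. This defines $\operatorname{Ram}(A,r)$.

Given $B'$ and $S$, colour the cells of $S$ by their bands and apply Lemma 2.1. In some block, all colours are regular and $S$ has density at least $1/(2r)$. Call a band *popular* if its colour has density at least $1/(4rq)$ in that block. The popular colours have total density at least $1/(4r)$, so there are at least $h$ of them.

Cut the rows of the block into $k$ consecutive, almost equal parts, in the order of $B'$. Cut its columns likewise into $\ell$ parts. Apply Lemma 2.2 to these parts. It shows that for any $K$ popular bands, $S$ contains a copy of $A$ with one entry from each.

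Split $h$ popular bands, in increasing order, into $K$ groups of size $K+1$. If $\varphi$ is constant on the union of the last $K$ bands of some group, use those bands. Otherwise, all values of $\varphi$ on the first band of each group are smaller than all its values on the first band of the next group. Using the $K$ first bands then gives a copy on which $\varphi\circ B'$ is injective. ∎

In particular, $\operatorname{Ram}(A,r)$ contains $A$ however its rows and columns are ordered.

Next, fix a $4\times16$ pattern $A_0$ whose $32$ largest entries occupy a different subset of the four rows in each column. The second lemma is the usual sign-rank argument.

**Lemma 5.2.** *Let $M$ be a real function on a set $S$ of cells. Suppose that for each $t\in\mathbb R$ there are reals $a_x,b_x,c_y,e_y$ such that, on $S$,
$$M(x,y)>t\iff a_x+c_y+b_xe_y\ge0.$$
Then $S$ contains no copy of $A_0$ in $M$.*

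*Proof.* Suppose there is a copy, and let $t$ separate its $32$ largest entries from the others. On its four rows choose a nonzero vector $\lambda$ orthogonal to $(a_x)$, $(b_x)$ and $(1,1,1,1)$. We may assume that $\lambda$ has a negative coordinate.

For each column $y$ we have $\sum_x\lambda_x(a_x+c_y+b_xe_y)=0$. But this sum is negative for the column whose large entries lie exactly in the rows with $\lambda_x\ge0$. ∎

## 6 Proof of the removal lemma

We first define $B$. Let $A':=\operatorname{Ram}(A,1)$. Let $A_1$ be a pattern that contains $A_0$ and has at least $7$ rows and $7$ columns. Let $A_2$ be a pattern that contains $A'$ and $\operatorname{Ram}(A_1,1)$ and has at least $41$ rows and $41$ columns. Set
$$B:=\operatorname{Ram}(A_2,19).$$

Given $\varepsilon\in(0,1)$, put $\rho:=\varepsilon/5$, $m:=\lceil5/\varepsilon\rceil$ and $\gamma:=\rho/(12m)$. We may assume that the order $n$ of $L$ is large in terms of $A$ and $\varepsilon$. Indeed, for bounded $n$ a small enough $\delta$ forces $L$ to avoid $A$, and hence $B$.

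We give most cells a two-digit label. The first digit usually records the approximate value of $L$. The second is algebraic, and each of its values is taken on a set with no large grid. As in [9, Section 11], a random reservoir is used to complete the construction. Our reservoir is sparse enough to contain no large grid either.

### 6.1 Erasing few cells

Split $[n]$ into consecutive intervals $I_1,\dots,I_m$ of almost equal size. Put $w_s:=|I_s|/n\ge1/(2m)$, and let $M(x,y):=s$ when $L(x,y)\in I_s$.

**Claim 6.1.** *If $\delta$ is small enough, some set $E_0$ of at most $\gamma^2n^2$ cells meets every copy of $A'$ in $M$.*

*Proof.* Apply Lemma 2.1 to the colouring $M$, with $\zeta$ small. Let $E_0$ consist of the cells in irregular blocks and the cells whose colour has density below $\gamma^2/(2m)$ in their block.

Let $A'$ be $k'\times\ell'$, and suppose that a copy of it misses $E_0$. By Lemma 2.2, there are $\Omega(n^{k'+\ell'})$ tuples of distinct rows and distinct columns that carry the same colours as this copy. On each of the resulting grids, $L$ is ordered like $A'$ with its rows and columns permuted. So each such grid contains a copy of $A$. By double counting, $t(A,L)$ is at least a positive constant depending only on $A$ and $\varepsilon$. We take $\delta$ smaller than that constant. ∎

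Form $E$ by adding to $E_0$ every line that has more than $\gamma n$ cells in $E_0$. Then $|E|\le3\gamma n^2$. Every line either lies in $E$ or has at most $2\gamma n$ cells in $E$.

### 6.2 Restoring the marginals

Define a probability vector on $[m]$ at each cell by
$$p^0_s(x,y):=\begin{cases}\mathbf 1[M(x,y)=s]&\text{if }(x,y)\notin E,\\ w_s&\text{if }(x,y)\in E.\end{cases}$$
Write its row, column and overall averages as $w_s+r_s(x)$, $w_s+c_s(y)$ and $w_s+g_s$. Since $L$ is Latin, each of $r_s(x)$, $c_s(y)$ and $g_s$ has absolute value at most $2\gamma$. Each of them sums to zero over $s$. As $6\gamma/\rho\le w_s$, the formula
$$p^1_s(x,y):=w_s-\frac{1-\rho}{\rho}\big(r_s(x)+c_s(y)-g_s\big)\tag{5}$$
defines another probability vector. By construction,
$$(1-\rho)p^0_s+\rho p^1_s\quad\text{has average exactly $w_s$ on every line.}\tag{6}$$

### 6.3 Random labels

Set $D:=\lceil n^{2/5}\rceil$, $Q:=D^2$ and $\theta:=n^{-1/20}$. All random choices below are independent. For each row $x$ and each column $y$ choose uniformly
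$$\sigma_x,\tau_y\in[0,1),\qquad \alpha_x,\beta_y\in\{0,\dots,Q-1\},\qquad \xi_x,\eta_y\in\{0,\dots,D-1\}.$$
Put
$$V(x,y):=(\sigma_x+\tau_y)\bmod1,\qquad U(x,y):=(\alpha_x+\beta_y+\xi_x\eta_y)\bmod Q.$$

Each cell is *reserved* with probability $\theta$. Otherwise it has *type* $1$ with probability $\rho$ and type $0$ with probability $1-\rho$.

The *level* of a cell of type $i$ is the least $s$ with $V<p^i_1+\dots+p^i_s$ at that cell. Its *label* is $(s,U(x,y))$. Note that a cell of type $0$ outside $E$ has level $M(x,y)$. Let $G_{s,u}$ be the set of unreserved cells with label $(s,u)$.

Put each reserved cell into one of $mQ$ sets $R_{s,u}$, uniformly at random. Then $R_{s,u}$ is a binomial random graph with edge probability $\pi:=\theta/(mQ)$, and $\pi n=\Theta(n^{3/20})$.

**Claim 6.2.** *With probability $1-o(1)$, all of the following hold.*

*(i) For all $s,u$, every degree in $G_{s,u}$ is within $n^{1/9}$ of $\mu_s:=(1-\theta)|I_s|/Q$.*

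*(ii) Every $R_{s,u}$ satisfies the conclusion of Lemma 2.3.*

*(iii) At most $2\rho n^2$ cells are reserved or have type $1$.*

*(iv) The reserved cells contain no $41\times41$ grid.*

*(v) $U$ is constant on no $7\times7$ grid.*

*Proof.* Condition on $\sigma_x,\alpha_x,\xi_x$ for one row $x$. The cells of that row are then independent, and at each of them $U$ and $V$ are independent and uniform. By (6), the degree of $x$ in $G_{s,u}$ has mean $\mu_s=\Theta(n^{1/5})$. By the Chernoff bound, it violates (i) with probability $\exp(-\Omega(n^{1/45}))$. The same holds for columns, and a union bound gives (i).

Part (ii) follows from Lemma 2.3, and (iii) from the Chernoff bound. For (iv), the expected number of such grids is at most $n^{82}\theta^{1681}=o(1)$.

For (v), note that $n^7(QD)^{-6}=o(1)$. So we may assume that no seven rows share the pair $(\alpha,\xi)$ and no seven columns share the pair $(\beta,\eta)$. A $7\times7$ grid then has two rows with different pairs and two columns with different pairs. If $U$ is constant on it, these satisfy $\xi\ne\xi'$, $\eta\ne\eta'$ and
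$$(\xi-\xi')(\eta-\eta')\equiv0\pmod Q.$$
This is impossible, because the product is nonzero and has absolute value less than $D^2=Q$. ∎

Fix such an outcome.

### 6.4 Constructing the Latin square

Let $d_s:=\lfloor\mu_s+\pi n/16\rfloor$. Since $1/9<3/20$, the function $d_s-\deg_{G_{s,u}}$ takes values in $[\pi n/24,\pi n/12]$. It has equal sums on rows and on columns. By (ii), we can add cells of $R_{s,u}$ to $G_{s,u}$ to obtain a $d_s$-regular graph $H_{s,u}$. These graphs are edge-disjoint, so the remaining cells form a regular graph $H_*$.

Go through the labels $(s,u)$ in lexicographic order and allot the next $d_s$ symbols to each. Allot the remaining symbols to $H_*$. Decompose each graph into perfect matchings and give each matching one of the symbols allotted to that graph. The result is a Latin square $\tilde L$.

We have $Qd_s=|I_s|+o(n)$, so the symbols allotted to level $s$ lie within $o(n)$ of $I_s$. Hence $|L-\tilde L|\le n/m+o(n)$ on the cells of type $0$ outside $E$. By (iii),
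$$\operatorname{dist}(L,\tilde L)\le\frac1m+3\gamma+2\rho+o(1)<\varepsilon.$$

### 6.5 Verifying avoidance

Partition the cells into $19$ classes. The reserved cells form one class. The other cells are classified by three pieces of data:

- whether the cell has type $0$ and lies outside $E$, has type $0$ and lies in $E$, or has type $1$;
- the value $\lfloor\sigma_x+\tau_y\rfloor\in\{0,1\}$;
- the value $\lfloor(\alpha_x+\beta_y+\xi_x\eta_y)/Q\rfloor\in\{0,1,2\}$.

Suppose that $\tilde L$ has a copy of $B$. Some class $S$ contains at least $1/19$ of its cells. Let $\varphi$ send each symbol to the level it was allotted to, and the symbols of $H_*$ to $m+1$. By Lemma 5.1, $S$ contains a copy $C$ of $A_2$ on which $\varphi\circ\tilde L$ is injective or constant. By (iv), $S$ is not the reserved class. So on $S$, the function $\varphi\circ\tilde L$ is the level.

*Case 1: the level is injective on $C$.* Then the levels themselves form a copy of $A_2$.

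If $S$ consists of type $0$ cells outside $E$, the levels agree with $M$. We obtain a copy of $A'$ in $M$ that misses $E$, contrary to Claim 6.1.

For any other class, with type $i$ say, the level exceeds $s$ exactly when $V-(p^i_1+\dots+p^i_s)\ge0$. On $S$ this expression is a function of $x$ plus a function of $y$. This follows from (5) if $i=1$, and from $p^0_s=w_s$ on $E$ if $i=0$. Since $A_2$ contains $A_0$, we contradict Lemma 5.2.

*Case 2: the level is constant on $C$.* Then on $C$, the value of $U$ is a nondecreasing function of the symbol. Apply Lemma 5.1 to a copy of $\operatorname{Ram}(A_1,1)$ inside $C$. We get a copy of $A_1$ on which $U$ is constant or injective.

The first alternative contradicts (v). The second gives a copy of $A_0$ in $U$. But on $S$ we have $U=\alpha_x+\beta_y+\xi_x\eta_y-jQ$ for a fixed $j$, so this contradicts Lemma 5.2.

Thus $\tilde L$ avoids $B$, and Theorem 3.2 is proved. ∎

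## 7 Pattern-avoiding Latinons

*Proof of Theorem 3.3.* Clearly (b) implies (a). Conversely, suppose that $t(A,(W,f))=0$. Take Latin squares $L_i$ of growing orders $n_i$ that converge to $(W,f)$. Then $t(A,L_i)\to0$, so for large $i$ Theorem 3.2 gives $B$-avoiding Latin squares $\tilde L_i$ with $\operatorname{dist}(L_i,\tilde L_i)\to0$.

Fix $\gamma>0$ and choose a random grid of fixed size. With probability $1-o(1)$, the two squares differ by at most $\gamma n_i$ on each of its cells. Since $L_i$ is Latin, the probability that two of its entries on the grid are within $2\gamma n_i$ of each other is $O(\gamma+1/n_i)$. If the first event holds and the second does not, both squares induce the same pattern. Hence $\tilde L_i$ also converges to $(W,f)$.

For the last assertion we adapt the argument of [10]. Suppose that $A$ is $k\times\ell$ and that $W(x,y)$ has at least $k\ell$ support points on a set of positive measure. By countability, there are disjoint intervals $T_1<\dots<T_{k\ell}$ with rational ends such that
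$$S:=\{(x,y):W(x,y)(T_j)>0\text{ for all }j\}$$
has some measure $a>0$. By Hölder's inequality, $k$ random rows and $\ell$ random columns span a grid in $S$ with probability at least $a^{k\ell}$. Given such a grid, there is a positive probability that its $(i,j)$ entry falls in $T_{A_{ij}}$ for all $i,j$. So $t(A,(W,f))>0$. ∎

**Remark 7.1.** For square patterns, the general bound on the number of atoms is optimal up to a constant factor. Let $\Omega=[0,1]$, let $f$ be the identity and put $K:=\lfloor k^2/3\rfloor$. Let $W(x,y)$ be uniform on the $K$ points $(j+((x+y)\bmod1))/K$ with $0\le j<K$.

A sampled $k\times k$ pattern is determined by $k^2$ choices of $j$ and by a region of an arrangement of $O(k^4)$ hyperplanes in $\mathbb R^{2k}$. So at most $K^{k^2}k^{O(k)}$ such patterns have positive density. For large $k$ this is fewer than $(k^2)!$.

## 8 Counting pattern-avoiding Latin squares

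### 8.1 The upper bound

Fix $K\ge1$. A family $\mathcal F\subseteq[q]^N$ *shatters* a pair $(S,(T_i)_{i\in S})$, where $S\subseteq[N]$ and each $T_i$ is a $K$-subset of $[q]$, if every element of $\prod_{i\in S}T_i$ extends to a member of $\mathcal F$. Let $\operatorname{sh}(\mathcal F)$ be the number of shattered pairs.

The next lemma is a form of the known multivalued Sauer lemma; see [3, 4, 8]. We include its short proof.

**Lemma 8.1.** *We have $|\mathcal F|\le K^N\operatorname{sh}(\mathcal F)$.*

*Proof.* We use induction on $N$, the case $N=0$ being clear. Let $\mathcal F'$ be the projection of $\mathcal F$ to the first $N-1$ coordinates. For a $K$-set $T$, let $\mathcal F_T$ consist of the members of $\mathcal F'$ that extend to $\mathcal F$ by every value in $T$. Since $a\le K+\binom aK$ for every integer $a\ge0$,
$$|\mathcal F|\le K|\mathcal F'|+\sum_T|\mathcal F_T|\le K^N\Big(\operatorname{sh}(\mathcal F')+\sum_T\operatorname{sh}(\mathcal F_T)\Big).$$
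A pair shattered by $\mathcal F'$ is shattered by $\mathcal F$. So is a pair shattered by $\mathcal F_T$, once we append coordinate $N$ with the set $T$. All these pairs are distinct. ∎

*Proof of Theorem 3.4(i).* Let $A$ be $k\times\ell$. Put $K:=k\ell$ and $q:=\lceil\log n\rceil$, and let $J$ be maximal with $q^{J+K+1}\le n^{1/k}$.

For $z\in[n]$ let $b_j(z):=\lceil zq^j/n\rceil$. Given $b_j(z)$, the value $b_{j+1}(z)$ is specified by the *digit* $b_{j+1}(z)-q(b_j(z)-1)\in[q]$.

Fix $j<J$ and a matrix $M$. Let $\mathcal F\subseteq[q]^{n\times n}$ consist of the digit matrices of the $A$-avoiding Latin squares $L$ with $b_j\circ L=M$. Suppose that $\mathcal F$ shatters $(S,(T_i))$. Group the cells $i\in S$ by their entry in $M$ and their set $T_i$. No group contains a $k\times\ell$ grid, since we could choose the digits on such a grid to form a copy of $A$. By the Kővári–Sós–Turán theorem,
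$$|S|=O\big(q^{j+K}n^{2-1/k}\big)=O(n^2/q^2).$$
Thus $\operatorname{sh}(\mathcal F)\le(n^2q^K+1)^{O(n^2/q^2)}\le2^{n^2}$ for large $n$. Lemma 8.1 gives $|\mathcal F|\le(2K)^{n^2}$.

Since $J=O(\log n/\log\log n)$, there are at most $(2K)^{Jn^2}=n^{o(n^2)}$ possibilities for $b_J\circ L$. Each leaves at most $\lceil n/q^J\rceil=n^{1-1/k+o(1)}$ choices for every entry of $L$. ∎

### 8.2 The lower bound

We use a set with few points in any low-dimensional flat, as in the incidence constructions of Brass and Knauer [2].

*Proof of Theorem 3.4(ii).* Write $k=2r+1$ and $d:=2r-1$, and let $p$ be a large prime.

*The index set.* The number of $k$-subsets of $\mathbb F_p^d$ of affine dimension less than $r$ is at most
$$p^{dr+(r-1)(k-r)}=p^{dk-r(r+1)}.$$
Keep each point independently with probability $\frac12p^{(r+1)/2-d}$. In expectation, $\frac12p^{(r+1)/2}$ points and at most $2^{-k}p^{(r+1)/2}$ such subsets survive. Delete a point from each surviving subset. For some outcome this leaves a set $X$ of size $D\ge\frac14p^{(r+1)/2}$ in which any $k$ points have affine dimension at least $r$.

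*The Latin squares.* Regard $X$ as a subset of $\{0,\dots,p-1\}^d$. Put $Q:=dp^2$ and $n:=QD$. Index both rows and columns by $\{0,\dots,Q-1\}\times X$, in any order, and define
$$U\big((\alpha,\xi),(\beta,\eta)\big):=(\alpha+\beta+\langle\xi,\eta\rangle)\bmod Q.$$
Each set $U^{-1}(u)$ is a $D$-regular graph. Decompose it into perfect matchings with symbols $uD+1,\dots,(u+1)D$. The number of Latin squares obtained in this way is at least
$$(D!/e^D)^{nQ}\ge(D/e^2)^{n^2}\ge n^{(1-8/(k+9)-o(1))n^2}.$$
In all of them, $U$ is a nondecreasing function of the symbol.

Suppose that $U$ is constant on a $k\times k$ grid. Then its rows have distinct vectors $\xi$ and its columns have distinct vectors $\eta$. Since $p$ divides $Q$, we also have $\langle\xi-\xi',\eta-\eta'\rangle\equiv0\pmod p$ throughout the grid. This gives two orthogonal subspaces of $\mathbb F_p^d$ of dimension at least $r$, although $2r>d$. So $U$ is constant on no $k\times k$ grid.

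*The pattern.* Choose $g$ with $g^k>(3kg+1)^{k-1}$. Let $A$ have $k$ rows, and $k$ columns of *kind* $w$ for each $w\in[2g]^k$. Put the cell in row $i$ of a column of kind $w$ into band $w_i$, and number the cells band by band. This pattern depends only on $k$.

Suppose that one of our Latin squares has a copy of $A$. Every band contains a $k\times k$ grid, so $U$ is constant on no band of the copy. Hence there are non-integers $\theta_1<\dots<\theta_{g-1}$ with $U<\theta_a$ on band $2a-1$ and $U>\theta_a$ on band $2a+1$. Take one column of each of the $g^k$ kinds whose coordinates are all odd. Comparing their values of $U$ with these thresholds distinguishes any two of them.

In a fixed row $(\alpha,\xi)$, these comparisons are determined by the position of $\alpha+\beta+\langle\xi,\eta\rangle\in[0,3Q)$ relative to the numbers
$$Q-\tfrac12,\qquad 2Q-\tfrac12,\qquad \theta_a+jQ\quad(1\le a<g,\ 0\le j\le2).$$
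So the $g^k$ chosen points $(\beta,\eta)\in\mathbb R^{k-1}$ lie in distinct regions of an arrangement of at most $3kg$ hyperplanes. Such an arrangement has at most $(3kg+1)^{k-1}$ regions (see [5]). This contradicts the choice of $g$. ∎

## 9 Possible further work

### 9.1 Exact removal

We do not know which patterns satisfy Conjecture 1.1. In particular, the case of $2\times2$ patterns remains open. Our proof of Theorem 3.2 uses the regularity lemma, so it gives poor bounds on $\delta$ and on the size of $B$. It would be interesting to know how small $B$ can be.

### 9.2 The growth exponent

Let $g_k$ be the supremum of $\limsup_n\log N_n(A)/(n^2\log n)$ over patterns $A$ with $k$ rows. Theorem 3.4 gives
$$\frac1k\le1-g_k\le\frac{8+o(1)}k.$$
We have not determined the correct constant, and our lower bound on $N_n(A)$ is proved only along a sequence of orders. A bound of the form $C^{n^2}$ holds for patterns with one row and fails for some with three. Does it hold for all patterns with two rows?

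## References

[1] N. Alon, O. Ben-Eliezer and E. Fischer, *Testing hereditary properties of ordered graphs and matrices*, FOCS 2017, 848–858.

[2] P. Brass and C. Knauer, *On counting point-hyperplane incidences*, Comput. Geom. 25 (2003), 13–20.

[3] M. Charikar and C. Pabbaraju, *A characterization of list learnability*, arXiv:2211.04956.

[4] A. Daniely, M. Schapira and G. Shahaf, *Inapproximability of truthful mechanisms via generalizations of the VC dimension*, STOC 2015.

[5] H. Edelsbrunner, *Algorithms in Combinatorial Geometry*, Springer, 1987.

[6] M. J. Earnest and S. C. Gutekunst, *Permutation patterns in Latin squares*, Australas. J. Combin. 59 (2014), 218–228.

[7] J. Fox and F. Wei, *Fast property testing and metrics for permutations*, arXiv:1611.01270.

[8] Z. Füredi and A. Sali, *Optimal multivalued shattering*, arXiv:1109.1748.

[9] F. Garbe, R. Hancock, J. Hladký and M. Sharifzadeh, *Limits of Latin squares*, Discrete Analysis 2023:8, 66 pp.

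[10] F. Garbe, J. Hladký, G. Kun and K. Pekárková, *On pattern-avoiding permutons*, arXiv:2208.12712.

[11] T. Klimošová and D. Král', *Hereditary properties of permutations are strongly testable*, arXiv:1208.2624.

[12] J. Komlós and M. Simonovits, *Szemerédi's regularity lemma and its applications in graph theory*, in Combinatorics, Paul Erdős is Eighty, Vol. 2, 1996, 295–352.

[13] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954), 50–57.

[14] A. Marcus and G. Tardos, *Excluded permutation matrices and the Stanley–Wilf conjecture*, J. Combin. Theory Ser. A 107 (2004), 153–160.

[15] J. H. van Lint and R. M. Wilson, *A Course in Combinatorics*, 2nd ed., Cambridge University Press, 2001.
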